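# The Optimal Rate for Estimating the Split Time of Correlated Growing Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two trees grow together by uniform or preferential attachment until they have $t$ vertices, and then grow independently until they have $n$ vertices. Only the two unlabeled final trees are observed. Rácz and Sridhar [13] showed that, for large $n$, the split time $t$ can be estimated with error $t\log\log t/\sqrt{\log t}$, and left the limits of estimation open. We prove that the optimal error has order $\sqrt t$, for every seed and every affine attachment rule. We construct an estimator with this error, and show that no test can distinguish two split times that differ by $o(\sqrt t)$. The proofs adapt the method that Du, Gong and Xu [7] developed for changepoint detection.

## 1 Introduction

We study how accurately one can date the divergence of two growing networks from one snapshot of each. In the model of Rácz and Sridhar [13], a seed tree grows by attaching one new vertex at a time. When it has $t$ vertices it is duplicated, and the two copies keep growing independently under the same rule. We observe both when they have $n\gg t$ vertices, with no vertex labels and no arrival times.

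The model is motivated by networks with a common ancestor, such as the protein interaction networks of related species. Either tree alone is an ordinary attachment tree, whose law does not depend on $t$. All the information lies in the dependence between the two trees, and their shared part is a vanishing fraction of each.

For uniform and preferential attachment, Rácz and Sridhar proved that the correlation can nevertheless be detected. They also gave an estimator $\widehat t$ such that
$$|\widehat t-t|\le t\,\frac{\log\log t}{\sqrt{\log t}}$$
with probability tending to one as $n\to\infty$ and then $t\to\infty$. Their open problems include the following.

**Question 1.1** ([13]). How accurately can the split time be estimated from the two final trees?

To our knowledge, their bound has not been improved, and no lower bound growing with $t$ was known. In this paper we determine the order of the optimal error: it is $\sqrt t$. The lower bound holds even if the first $\lfloor t/2\rfloor$ vertices are identified in both trees. The upper bound uses no side information.

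Our approach comes from Du, Gong and Xu [7], who studied a change in the attachment rule of a single graph. They move the changepoint one step at a time, reveal the early history, and show that the altered step is hidden among many similar steps. They control the likelihood ratio by the Efron–Stein inequality, after encoding the graph so that each independent variable has a local effect. We use the hiding argument for the lower bound. We use the one-step comparison, a local encoding and the Efron–Stein inequality to analyze the estimator.

### 1.1 Further related work

The detection results of [13] build on the fact that an attachment tree remembers its seed [3, 4, 6]. Root finding [2] is a closely related problem of network archaeology. Changes in the attachment rule of one graph are studied in [1, 7]. In that setting a degree count is an informative statistic, whereas here every statistic of one tree is uninformative.

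Several of our ingredients are borrowed. Comparing subtree proportions in the two trees, and obtaining a rough estimate of $t$ from a single edge, are ideas of [13]. The Poisson–Dirichlet description of attachment trees appears in Janson [8]. Smoothing a lattice distribution by extracting a binomial part is classical [10], and our way of combining confidence sets follows Lepski [9].

### 1.2 Notation and organization

Constants $c,C$ may depend on the attachment rule and the seed, and may change between lines. We write $\operatorname{TV}$ for total variation distance and $\operatorname{Gamma}(w)$ for the gamma law with shape $w$ and scale one. We use three standard facts.

**(F1) Efron–Stein** [5, Theorem 3.1]. If $Z$ is a bounded function of countably many independent variables, and $Z_i$ is a function of all but the $i$th, then $\operatorname{Var}Z\le\sum_i\mathbb E(Z-Z_i)^2$.

**(F2) Linear birth processes** [11]. Suppose a process starts at $w>0$ and jumps by one at a rate equal to its value. It makes $k$ jumps by time $\tau$ with probability $\frac{\Gamma(w+k)}{\Gamma(w)k!}e^{-w\tau}(1-e^{-\tau})^k$. Its value times $e^{-\tau}$ converges almost surely to a $\operatorname{Gamma}(w)$ variable.

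**(F3) Poisson–Dirichlet laws** [12, Chapter 3]. Sample parts independently from a $\operatorname{PD}(\alpha,\vartheta)$ partition of unit mass. Suppose $k$ samples have hit $d$ distinct parts. The next sample hits a part already hit $j$ times with probability $(j-\alpha)/(k+\vartheta)$, and a new part with probability $(\vartheta+\alpha d)/(k+\vartheta)$. The first sampled part has law $\operatorname{Beta}(1-\alpha,\vartheta+\alpha)$, and the other parts, renormalized, form an independent $\operatorname{PD}(\alpha,\vartheta+\alpha)$ partition.

Section 2 states the results and Section 3 outlines the proofs. Section 4 proves the lower bound. Section 5 reduces the upper bound to Proposition 5.1, which is proved in Section 6. Section 7 lists open questions.

## 2 Problem setup and main results

Fix $\alpha\in[0,1)$ and a seed tree $S$ with $|S|\ge2$ vertices.

**Definition 2.1** (Attachment tree). Let $G_{|S|}=S$. Give each vertex $v$ of $G_k$ the weight $\alpha\deg(v)+1-2\alpha$. These weights are positive and sum to $k-2\alpha$. The tree $G_{k+1}$ is obtained by joining a new vertex $v_{k+1}$ to a vertex chosen with probability proportional to its weight.

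Uniform attachment is the case $\alpha=0$, and the Barabási–Albert tree is the case $\alpha=1/2$. Attachment proportional to $\deg+\delta$, for $\delta>-1$, is the case $\alpha=1/(2+\delta)$.

**Definition 2.2** (Estimation problem). For $|S|\le t\le n$, grow $G_t$, and let $G_n,G_n'$ be two conditionally independent continuations. Write $\mathbb P_{n,t}$ for the law of their isomorphism classes. An estimator is a function of this pair.

Our first result bounds the power of every test between two split times.

**Theorem 2.3.** For $|S|\le t\le t'\le n/2$,
$$\operatorname{TV}(\mathbb P_{n,t},\mathbb P_{n,t'})\le C\big(\sqrt{t'}-\sqrt t\big).$$

The second shows that this scale is attained. As in [13], the limit $n\to\infty$ is taken first.

**Theorem 2.4.** There are estimators $\widehat t_n$ with the following property. For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $t\ge|S|$,
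$$\limsup_{n\to\infty}\mathbb P_{n,t}\big[|\widehat t_n-t|>C_\varepsilon\sqrt t\,\big]\le\varepsilon .$$

Theorem 2.3 implies that the rate cannot be improved, even with small success probability. The deduction follows the localization argument of [7].

**Corollary 2.5.** Let $t\ge|S|$, $n\ge10t$ and $\gamma\in[t^{-1/2},1]$. For every estimator $\widehat t$ there is an integer $t'\in[t,t+4\sqrt{\gamma t}\,]$ such that
$$\mathbb P_{n,t'}\big[|\widehat t-t'|\le\gamma\sqrt t\,\big]\le C\sqrt\gamma .$$

*Proof assuming Theorem 2.3.* Put $t_i=t+i\lceil3\gamma\sqrt t\rceil$ for $0\le i\le\lfloor\gamma^{-1/2}\rfloor$. These points lie in the stated interval. The events $\{|\widehat t-t_i|\le\gamma\sqrt t\}$ are disjoint, so one of them has $\mathbb P_{n,t}$-probability at most $\sqrt\gamma$. Replacing $\mathbb P_{n,t}$ by $\mathbb P_{n,t_i}$ changes this probability by at most $C\sqrt\gamma$. ∎

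## 3 Overview of proof ideas

As $n\to\infty$, each subtree occupies a limiting fraction of its tree, which we call its *mass*. A subtree of mass $m$ has about $tm$ shared vertices. Its masses in the two trees differ by a relative amount of order $(tm)^{-1/2}$. Each correctly matched subtree therefore gives one noisy measurement of $t$. To reach error $\sqrt t$ we need order $t$ measurements, so we must use subtrees with boundedly many shared vertices. At that scale a positive fraction of matches are wrong, and the resulting bias must be controlled.

**Step 1: Interpolation.** Both proofs compare the split times $t$ and $t+1$. For the lower bound, we show that this changes the law of the data by $O(t^{-1/2})$. For the upper bound, we show that it lowers the conditional mean of a statistic by at least a constant.

**Step 2: Hide the extra shared vertex.** Reveal the tree at time $\lfloor t/2\rfloor$, and observe both copies somewhat after the split. Order $t$ revealed vertices have acquired exactly one new leaf in each copy. Each such pair of leaves may be one shared vertex or two unrelated vertices. One extra shared vertex is hidden among these pairs.

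**Step 3: Match by rank.** Sort the children of every vertex by mass, and match vertices that are reached by the same sequence of ranks. We use only paths along which, in the first tree, each mass is well separated from those of its siblings. Most of the mass survives this restriction. A matching error at a subtree with about $s$ shared vertices then has probability at most $\exp(-s^{1/4})$. We account for the remaining errors by conditioning on the first tree and inverting the exact conditional mean of the statistic.

**Step 4: Efron–Stein inequality and coupling.** Given the masses of the first tree, we encode the second by independent variables. Removing one variable affects only nearby terms of the statistic, unless an unlikely matching error occurs above them. This gives conditional variance $O(t)$, and completes the mean comparison of Step 1.

## 4 Proof of Theorem 2.3

By the triangle inequality, it suffices to prove that
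$$\operatorname{TV}(\mathbb P_{n,t},\mathbb P_{n,t+1})\le C/\sqrt t\qquad\text{for }n\ge2t+2. \tag{4.1}$$
We may assume that $t$ is large. Put $M=\lfloor t/2\rfloor$. By convexity, it is enough to prove (4.1) conditionally on $G_M=H$, uniformly over labeled trees $H$.

We use continuous time, with each vertex giving birth at a rate equal to its weight. A birth adds $\alpha$ to the weight of the parent and creates a vertex of weight $1-\alpha$. The total weight is thus a linear birth process. The successive trees follow Definition 2.1 and are independent of the birth times.

Let $r=M-2\alpha$ and $k=t-M$, and define $a,b$ by $e^a=1+k/r$ and $e^b=3/2$. For large $t$ we have $a\in[1/2,1]$. Grow $H$ for time $a$, duplicate the result, and grow the two copies independently for time $b$.

For $v\in H$, let $\xi_v$ count the vertices born before the duplication in the part hanging from $v$. Let $D_v$ be the pair of unlabeled rooted trees hanging from $v$ at the end. The pairs $(\xi_v,D_v)$ are independent. Set $X=\sum_v\xi_v$ and $D=(D_v)_{v\in H}$.

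From $H$ and $D$ we can assemble two trees, grow them independently to size $n$, and erase all labels. Given $X=k$, the result is the model with split time $t$, conditioned on $G_M=H$, unless one of the trees already has more than $n$ vertices. Their sizes have mean $3t/2+O(1)$ and variance $O(t)$, so the exception has probability $O(1/t)$. The same procedure, given $X=k+1$, produces split time $t+1$. It remains to compare the laws of $D$ under these two conditions.

Write $\pi(j)=\mathbb P[X=j]$ and $\pi(j\mid D)=\mathbb P[X=j\mid D]$. By (F2) and Stirling's formula,
$$\pi(k)\ge c/\sqrt t,\qquad \pi(k+1)/\pi(k)=k/(k+1).$$
The law of $D$ given $X=j$ has density $\pi(j\mid D)/\pi(j)$ with respect to its unconditional law. Twice the distance we need is therefore
$$\mathbb E\left|\frac{\pi(k+1\mid D)}{\pi(k+1)}-\frac{\pi(k\mid D)}{\pi(k)}\right|
\le C\sqrt t\;\mathbb E\big|\pi(k+1\mid D)-\pi(k\mid D)\big|+\frac1{k+1}. \tag{4.2}$$

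At least half the vertices of a tree have degree at most two. Choose $d\in\{1,2\}$ such that at least $M/4$ vertices of $H$ have degree $d$. Call such a vertex $v$ *ambiguous* if exactly one new vertex hangs from it in each final tree.

There are two ways for this to happen. Either one birth occurs before the duplication and none after it, or none occurs before it and one occurs in each copy after it. Both have probability bounded below by a positive constant.

The number $L$ of ambiguous vertices is binomial with mean at least $ct$, so $\mathbb E[1/(L+1)]\le C/t$. Given $D$, the $\xi_v$ are independent. At ambiguous vertices they are Bernoulli with a common parameter $p\in[c,1-c]$. Fourier inversion gives
$$\big|\pi(k+1\mid D)-\pi(k\mid D)\big|\le\frac1{2\pi}\int_{-\pi}^{\pi}|u|\,|1-p+pe^{iu}|^L\,du\le\frac C{L+1}.$$
Substituting into (4.2) proves (4.1). ∎

## 5 Proof of Theorem 2.4

We first state the result for trees whose roots are known. A *planted* tree grows from a single root, and a vertex with $d$ children has weight $1-\alpha+\alpha d$. This is how the subtree of any non-seed vertex grows in Definition 2.1.

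Let $\mathbb U$ be the tree of finite words in the positive integers, with root $\varnothing$. Write $v^-$ for the parent of $v$, and $a\preceq v$ if $a$ is $v$ or an ancestor of $v$.

The mass of a vertex is the limiting fraction of vertices in its subtree. Give the root the *address* $\varnothing$. Give the children of the vertex at address $v$ the addresses $v1,v2,\dots$ in decreasing order of mass. This produces the *ranked mass tree* $m:\mathbb U\to[0,1]$.

Let $\mathbb Q_t$ be the law of the ranked mass trees $(m,m')$ of two planted trees that split at size $t$. Our main technical result assumes that $t$ is known up to a constant factor.

**Proposition 5.1.** For $\varepsilon>0$ and $\Lambda\ge1$ there are $C,\theta_0$ with the following property. For every integer $\theta\ge\theta_0$ there is a measurable function $\Psi_\theta(m,m')$ such that
$$\mathbb Q_t\big[|\Psi_\theta-t|>C\sqrt t\,\big]\le\varepsilon\qquad\text{for all integers }t\in[\theta/\Lambda,\Lambda\theta].$$

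*Proof of Theorem 2.4 assuming Proposition 5.1.* Let both trees grow forever. We construct an estimator from their masses, and then approximate it at finite $n$.

**The limiting data.** Root $S$ at $v_1$ and number its vertices so that parents come first. For $j\ge2$, let $N_j(k)$ be the size of the subtree of $v_j$ in $G_k$, and let $\mu_j$ be its mass. Primes refer to the second tree.

By (F2), for $k\ge\max(j,|S|)$ the conditional law of $\mu_j$ given $G_k$ is
$$\operatorname{Beta}\big(N_j(k)-\alpha,\;k-N_j(k)-\alpha\big). \tag{5.1}$$
In particular $\mathbb E\mu_j=O(1/j)$ and $\mathbb E\mu_j^2=O(1/j^2)$. Summing the conditional variances gives
$$\mathbb E\Big[\sum_{j\le k}\Big(\mu_j-\frac{N_j(k)-\alpha}{k-2\alpha}\Big)^2+\sum_{j>k}\mu_j^2\Big]=O\Big(\frac{\log k}k\Big).$$
It follows that $\mu_j\to0$ almost surely and that, in probability,
$$\sup_j|N_j(n)/n-\mu_j|\xrightarrow{n\to\infty}0,\qquad \sup_j|\mu_j-\mu_j'|\xrightarrow{t\to\infty}0. \tag{5.2}$$

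Given $G_k$, the masses of the parts hanging from its vertices have a Dirichlet density, again by (F2). So the numbers $\min(\mu_j,1-\mu_j)$ are almost surely distinct and lie in $(0,1/2)$.

For $r\ge1$, select the edge with the $r$th largest of these numbers. Record the mass $b$ of its lighter side. Record also the ranked mass tree $m$ of that side, rooted at the endpoint of the edge and normalized to mass one. Do the same in the second tree to obtain $b',m'$.

Let $\mathsf X$ collect these data over all $r$. It takes values in a countable product of unit intervals. Define $\mathsf X_n$ in the same way from subtree sizes in the two unlabeled trees of size $n$, breaking ties by a fixed rule and setting undefined entries to zero. By (5.2) and distinctness, $\mathsf X_n\to\mathsf X$ in probability for each $t$.

**An estimator with given confidence.** Fix $\varepsilon>0$. Only finitely many $j$ satisfy $j\le|S|$ or $\mu_j>1/2$. We can therefore choose $r$, and then $J$, so that with probability at least $1-\varepsilon$ the selected side in the first tree is the subtree of some $v_j$ with $|S|<j\le J$. These choices do not depend on $t$. By (5.2), for large $t$ the second tree selects the subtree of the same vertex, except with additional probability $\varepsilon$.

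Write $N_j=N_j(t)$. Given $G_t$, the variables $\mu_j,\mu_j'$ are independent with law (5.1). This law has variance $O(1/t)$. It has density $O_\eta(\sqrt t)$ when $N_j/t\in[\eta,1-\eta]$. Since the unconditional law of $\mu_j$ is a fixed beta law, there are $\eta,A>0$ such that for large $t$, with probability at least $1-\varepsilon$, all $|S|<j\le J$ satisfy
$$\mu_j\ge\eta,\quad \eta\le N_j/t\le1-\eta,\quad |N_j-t\mu_j|\le A\sqrt t,\quad A^{-1}\le\sqrt t\,|\mu_j-\mu_j'|\le A .$$

Let $\widehat\theta$ be the largest power of two not exceeding $(b-b')^{-2}$. On the events above, the selected $j$ satisfies $N_j\in[\widehat\theta/\Lambda,\Lambda\widehat\theta]$ with $\Lambda=2A^2/\eta$.

For each fixed $j>|S|$, given $N_j$, the normalized mass trees below $v_j$ have law $\mathbb Q_{N_j}$. At most $2\log_2\Lambda+1$ powers of two $\theta$ satisfy $N_j\in[\theta/\Lambda,\Lambda\theta]$. Apply Proposition 5.1 with error probability $\varepsilon/(J(2\log_2\Lambda+1))$, and take a union bound over $j$ and $\theta$. Setting $\Psi_\theta=1$ for $\theta<\theta_0$, we find that
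$$T=\Psi_{\widehat\theta}(m,m')/b\qquad\text{satisfies}\qquad|T-t|\le(C+A)\sqrt t/\eta$$
with probability at least $1-4\varepsilon$, for large $t$. Since $T$ is almost surely finite, enlarging the constant covers the finitely many other values of $t$.

**One estimator for all confidence levels.** We now have functions $T_i(\mathsf X)$ and constants $C_i$ such that
$$I_i=\{s\in\mathbb N:|T_i-s|\le C_i\sqrt s\}$$
contains $t$ with probability at least $1-2^{-i}$, for every $t\ge|S|$. Any $s,s'\in I_i$ satisfy $|\sqrt s-\sqrt{s'}|\le C_i$.

Take the least $i_0$ for which $\bigcap_{i\ge i_0}I_i$ is nonempty, and let $T_*$ be the least element of this intersection. Put $T_*=1$ if there is no such $i_0$. With probability at least $1-2^{1-i}$, all of $I_i,I_{i+1},\dots$ contain $t$. On that event $T_*\in I_i$, and hence $|T_*-t|\le(2C_i+C_i^2)\sqrt t$.

**Finite trees.** Put a prior of full support on $t$. Under the resulting mixture, $T_*$ is a limit in probability of continuous functions $f_k$ of $\mathsf X$. If $k(n)\to\infty$ slowly enough, then $f_{k(n)}(\mathsf X_n)\to T_*$ in probability under the mixture, and hence for each $t$. Let $\widehat t_n$ be the integer nearest to $f_{k(n)}(\mathsf X_n)$. ∎

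## 6 Estimating the split time of planted trees

We now prove Proposition 5.1. Let $I$ be the set of integers in $[\theta/\Lambda,\Lambda\theta]$. We prove the bound when $t-1,t\in I$, which suffices after doubling $\Lambda$. Throughout, $K$ is a sufficiently large integer depending on $\alpha,\Lambda,\varepsilon$, and $\theta\ge K$.

### 6.1 Encoding by independent variables

Construct $m$ by splitting the mass of each vertex among its children according to an independent ranked $\operatorname{PD}(\alpha,1-\alpha)$ partition. Given $m$, let $U_1,U_2,\dots$ be independent infinite paths from the root, called *rays*. Each passes through $v$ with probability $m(v)$.

Starting from the empty set, each ray adds its first vertex that is not yet present. Let $\mathcal T_t$ be the tree built by the first $t$ rays, and let $N(v)$ count its vertices $z\succeq v$.

Average over $m$ and apply (F3). A ray at a present vertex $v$ with $d$ children moves to an existing child $b$ with probability $(N(b)-\alpha)/(N(v)-\alpha)$. It creates a new child with probability $(1-\alpha+\alpha d)/(N(v)-\alpha)$. Multiplying along a path shows that $(\mathcal T_t)$ is a planted tree. By the law of large numbers, its ranked mass tree is $m$. This is the representation in [8].

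To encode the second tree, let a vertex of initial weight $w$ reproduce in continuous time as in Section 4. Assign to each descendant the limit of $e^{-\tau}$ times the size of its subtree at time $\tau$. We call the resulting family of trees, one for each child, a *$w$-bundle*. A $0$-bundle is empty.

Children are born at mean rate $we^{\alpha\tau}$. A child born at time $\tau$ has mass $e^{-\tau}$ times a $\operatorname{Gamma}(1-\alpha)$ variable. The masses of the children thus have expected sum $w$, so they exhaust the $\operatorname{Gamma}(w)$ limit in (F2). Also, for $y\ge1$,
$$\mathbb E\,\#\{\text{trees in a }w\text{-bundle with mass}>y\}\le w\int_0^\infty e^{\alpha\tau-ye^\tau}d\tau\le we^{-y}. \tag{6.1}$$
Since the birth rate is affine, the union of independent $w$- and $w'$-bundles is a $(w+w')$-bundle.

For each $z\in\mathbb U$, take an independent $(1-\alpha)$-bundle $A_z$ and $\alpha$-bundle $B_z$. Their combined mass $\Gamma_z$ is a standard exponential variable.

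For a finite set $\Sigma\subset\mathbb U$, hang $A_z$ from $z$ and $B_z$ from $z^-$ for every $z\in\Sigma$, omitting $B_\varnothing$. We call the roots of the hung trees *new children*. Let $W(v)$ be the total mass hung from $v$ and its descendants. Delete the vertices of zero mass, rank the children of each remaining vertex, and normalize. Call the result $m'$, with value zero at unused addresses.

When $\Sigma=\mathcal T_t$, each vertex receives a bundle whose parameter is its weight in $\mathcal T_t$. Therefore $(m,m')$ has law $\mathbb Q_t$. Given the rays, $W(v)$ has law $\operatorname{Gamma}(N(v)-\alpha)$ if $N(v)\ge1$, and is zero otherwise.

Note the different indexing. The quantity $W(v)$ belongs to the true counterpart of $v$, whereas $m'(v)$ belongs to whichever vertex has address $v$ in the second tree.

### 6.2 The statistic

Put $\sigma(v)=\theta m(v)$. A child $v$ of $a$ is *separated* if
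$$|\sigma(v)-\sigma(u)|\ge\sigma(a)^{3/4}\quad\text{for }u=a\text{ and for every sibling }u\text{ of }v .$$
Since there are arbitrarily light siblings, this implies $\sigma(v)\ge\sigma(a)^{3/4}$.

Declare the root *tracked*. Recursively, declare tracked every separated child of a tracked vertex $a$ with $\sigma(a)\ge K$. Let $\mathcal A$ be the set of tracked vertices with $\sigma\ge K$, and $\mathcal V$ the set with $\sigma<K$. Both are finite and determined by $m$. We call the elements of $\mathcal V$ *targets*.

For a target $v$ with parent $a$, define
$$\rho_v=\frac{m(v)}{m(a)},\qquad\rho_v'=\frac{m'(v)}{m'(a)},\qquad\rho_v^*=\frac{W(v)}{W(a)},$$
with $0/0=0$. Set
$$Z=\sum_{v\in\mathcal V}(\rho_v-\rho_v')^2,\qquad Z^*=\sum_{v\in\mathcal V}(\rho_v-\rho_v^*)^2 .$$
The statistic $Z$ is observable, and $Z^*$ is its version with perfect matching. We write $Z(\Sigma)$ and $Z^*(\Sigma)$ when the set $\Sigma$ matters.

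For a target $v$ with parent $a$, separation gives
$$K\le\sigma(a)<K^{4/3},\qquad \sigma(a)^{-1/4}\le\rho_v\le1-\sigma(a)^{-1/4}. \tag{6.2}$$
No target is an ancestor of another, and each has $\sigma\ge1$. Hence at most $\sigma(a)$ targets lie below any vertex $a$.

Along a tracked path, $\sigma$ decreases by at least one at each step.Averaging over a ray therefore gives
$$\sum_{a\in\mathcal A}m(a)\sigma(a)^2e^{-\sigma(a)^{1/4}/2}\le\delta_K:=\sum_{j\ge K}(j+1)^2e^{-j^{1/4}/2}. \tag{6.3}$$
The quantity $\delta_K$ decays faster than every power of $K$.

**Lemma 6.1.** With probability at least $1-CK^{-(1-\alpha)/16}$, we have $\sum_{v\in\mathcal V}m(v)\ge1/2$.

*Proof.* Follow one ray, averaging also over $m$. By (F3), the successive mass ratios $R$ along it are independent with law $\operatorname{Beta}(1-\alpha,1)$. The sibling ratios at a step are $(1-R)P_i$, where $(P_i)$ is an independent $\operatorname{PD}(\alpha,1)$ partition. Again by (F3), the points $P_i$ have intensity at most $Cx^{-1-\alpha}dx$.

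Consider a step from a vertex with $\sigma\ge K$, and put $\beta=\sigma^{-1/16}$. Separation requires relative gaps of at least $\beta^4$. We have $\mathbb P[R\notin[\beta,1-\beta]]\le2\beta^{1-\alpha}$.

If $R\in[\beta,1-\beta]$, the gap to the parent is large enough. A sibling can then violate separation only if $P_i$ lies in an interval of length at most $2\beta^3$ to the right of $\beta/2$. This has probability at most $C\beta$. So the step fails to be separated with probability at most $C\sigma^{-(1-\alpha)/16}$.

Along the ray, $\log\sigma$ is a decreasing random walk. Its expected number of visits to any unit interval is bounded. Summing over the steps from vertices with $\sigma\ge K$ gives
$$\mathbb E\Big[1-\sum_{v\in\mathcal V}m(v)\Big]=\mathbb P[\text{the ray misses }\mathcal V]\le CK^{-(1-\alpha)/16}.$$
Markov's inequality finishes the proof. ∎

From now on, fix $m$ satisfying the conclusion of Lemma 6.1. All probabilities are conditional on $m$.

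### 6.3 Stability of the matching

Let $t\in I$ and $\Sigma=\mathcal T_t$. For $a\in\mathcal A$, let $\Delta(a)$ be the supremum of the following numbers: $|W(b)-tm(b)|$ for the children $b\in\mathbb U$ of $a$, and the masses of the new children of $a$.

**Lemma 6.2.** For $a\in\mathcal A$, with probability at least $1-e^{-\sigma(a)^{1/4}}$,
$$\Delta(a)\le\sigma(a)^{2/3}\qquad\text{and}\qquad tm(a)/2\le N(a)\le2tm(a).$$

*Proof.* Write $\sigma=\sigma(a)$ and $y=\sigma^{2/3}$. Let $N^+(b)\sim\operatorname{Binom}(t,m(b))$ count the first $t$ rays that pass through $b$. Let $J$ count the rays that pass through $a$ and create a vertex $a'\preceq a$. If $b$ is $a$ or a child of $a$, then
$$N^+(b)-J\le N(b)\le N^+(b).$$

The ray that creates $a'$ continues through $a$ with conditional probability $\sigma/\sigma(a')$, given the earlier rays. By separation,
$$\sum_{a'\preceq a}\frac{\sigma}{\sigma(a')}\le1+\sigma\int_\sigma^\infty x^{-7/4}dx\le3\sigma^{1/4}.$$
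Thus $\mathbb E2^J\le e^{3\sigma^{1/4}}$, and $\mathbb P[J>y/4]\le e^{-cy}$. Together with the binomial Chernoff bounds, this shows that the assertion about $N(a)$ fails with probability at most $Ce^{-cy}$.

For a child $b$ of $a$, put $\nu_b=tm(b)$, so that $\sum_b\nu_b\le\Lambda\sigma$. For $0<\lambda\le1/2$,
$$\mathbb Ee^{\lambda W(b)}\le\mathbb E(1-\lambda)^{-N^+(b)}\le e^{\nu_b\lambda/(1-\lambda)} .$$
At most $\Lambda\sigma$ children have $\nu_b\ge1$. For each of them, the choice $\lambda=y/(4\Lambda\sigma)$ gives
$$\mathbb P[W(b)>\nu_b+y]\le e^{-y^2/(8\Lambda\sigma)}.$$
If $\nu_b<1$, Markov's inequality for $e^{W(b)/2}-1$ gives $\mathbb P[W(b)>y]\le4\nu_be^{-y/2}$. This bound is summable over $b$.

A lower deviation is possible only if $\nu_b>y$. Except with probability $e^{-y^2/(32\Lambda\sigma)}$, we have $N^+(b)\ge\nu_b-y/4$. If also $J\le y/4$, then $W(b)$ is gamma with shape at least $\nu_b-y/2-1$. The gamma lower tail bound then gives $W(b)\ge\nu_b-y$, except with probability $e^{-y^2/(32\Lambda\sigma)}$.

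Finally, the bundles hung from $a$ have total parameter at most $N(a)$. By (6.1), some new child has mass above $y$ with probability at most $\Lambda\sigma e^{-y}$.

Since $y^2/\sigma=\sigma^{1/3}$, all these errors sum to at most $e^{-\sigma^{1/4}}$ for large $K$. ∎

The next lemma is deterministic. For $z\in\mathbb U$, let $\Sigma^z$ be obtained from $\Sigma=\mathcal T_t$ by adding $z$ if it is absent and removing it if it is present. Call $a\in\mathcal A$ *bad for $z$* if
$$a\preceq z\qquad\text{and}\qquad\max\{\Delta(a),\Gamma_z\}>\sigma(a)^{2/3}.$$
Let $Y_z$ be the largest value of $\sigma$ at a bad vertex, or zero if there is none.

**Lemma 6.3.** We have
$$|Z(\Sigma^z)-Z(\Sigma)|\le K^{4/3}+Y_z,\qquad|(Z-Z^*)(\Sigma^z)-(Z-Z^*)(\Sigma)|\le2Y_z .$$

*Proof.* Suppose that $a\in\mathcal A$ satisfies $a\preceq z$ and is not bad. Switching $z$ adds or removes mass at most $\Gamma_z$. In both configurations, therefore, each child $b\in\mathbb U$ of $a$ has $|W(b)-tm(b)|\le2\sigma(a)^{2/3}$, and each new child has mass at most $2\sigma(a)^{2/3}$.

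If $v$ is a separated child of $a$, then $tm(v)$ differs from zero, and from $tm(b)$ for every sibling $b$, by at least
$$\sigma(a)^{3/4}/\Lambda>4\sigma(a)^{2/3}.$$
So in both configurations $v$ has the same rank as in the first tree.

At most $Y_z$ targets lie below a bad vertex. Each changes $Z$ by at most one and $Z-Z^*$ by at most two.

Let $v$ be any other target. Let $a$ be its last strict ancestor with $a\preceq z$, and let $b$ be the child of $a$ towards $v$. No vertex between the root and $a$ is bad. Hence the true counterpart of $b$ has address $b$ in both configurations. There are two cases.

- If $b\ne v$, then $b\not\preceq z$. The bundles of $z$ lie outside the subtree of $b$, so neither $\rho_v'$ nor $\rho_v^*$ changes.
- If $b=v$, then $\rho_v'=\rho_v^*$ in both configurations, so $v$ contributes nothing to $Z-Z^*$. By (6.2), all such targets lie below one ancestor of $z$, possibly $z$ itself, with $\sigma<K^{4/3}$. There are thus at most $K^{4/3}$ of them.

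Adding the contributions proves both bounds. ∎

Now let $z$ be the vertex added by $U_{t+1}$. This ray is independent of $\Delta(a)$ and passes through $a$ with probability $m(a)$. Given the rays, $\Gamma_z$ is a standard exponential variable. Lemma 6.2 and (6.3) give
$$\mathbb EY_z\le\mathbb EY_z^2\le\sum_{a\in\mathcal A}m(a)\sigma(a)^2\big(e^{-\sigma(a)^{1/4}}+e^{-\sigma(a)^{2/3}}\big)\le2\delta_K. \tag{6.4}$$

### 6.4 The mean and the variance

Define $F(t)=\mathbb E[Z(\mathcal T_t)\mid m]$. This function is determined by the first tree, so the estimator may use it.

**Lemma 6.4.** For $t\in I$, we have $F(t)-F(t+1)\ge K^{-4}$.

*Proof.* We first treat $Z^*$. Fix a target $v$ with parent $a$, and write $\rho=\rho_v$ and $\sigma=\sigma(a)$.

Given $N(a)=s\ge1$, the count $j=N(v)$ has law $\operatorname{Binom}(s-1,\rho)$. Given also $j\ge1$, the ratio $\rho_v^*$ has law $\operatorname{Beta}(j-\alpha,s-j)$. If $j=0$, then $\rho_v^*=0$. Therefore
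$$g(s)=\mathbb E[(\rho-\rho_v^*)^2\mid N(a)=s]$$
does not depend on $t$.

Put $q=s-\alpha$ and $u=j-\alpha$. For $j\ge1$, the conditional mean square is
$$\Big(\frac uq-\rho\Big)^2+\frac{u(q-u)}{q^2(q+1)} .$$
For $s\ge2$, using this formula also at $j=0$ changes its average by $O((1-\rho)^{s-1})$. We have
$$\mathbb Eu=q\rho-\alpha-(1-\alpha)\rho,\qquad\operatorname{Var}u=(q-1+\alpha)\rho(1-\rho).$$
Consequently,
$$g(s)=\rho(1-\rho)\Big(\frac1q+\frac1{q+1}\Big)+\frac{c_1}{q^2}+\frac{c_2q+c_3}{q^2(q+1)}+O\big((1-\rho)^{s-1}\big),$$
where $c_1,c_2,c_3$ are uniformly bounded and do not depend on $s$. Subtracting gives
$$g(s)-g(s+1)\ge\frac{2\rho(1-\rho)}{q(q+2)}-\frac C{q^3}-C(1-\rho)^{s-1}.$$
For $\sigma/(2\Lambda)\le s\le2\Lambda\sigma$, (6.2) shows that this is at least $c_\Lambda\sigma^{-9/4}\ge c_\Lambda K^{-3}$, where $c_\Lambda>0$ does not depend on $K$.

The next ray increases $N(a)$ by one with probability $m(a)$ if $N(a)\ge1$, and with probability at most $m(a)$ otherwise. By Lemma 6.2, $N(a)$ lies in the range above except with probability $e^{-K^{1/4}}$. Since $0\le g\le1$, the expected contribution of $v$ to $Z^*$ falls by at least $m(a)c_\Lambda K^{-3}/2$.

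We have $\sum_{v\in\mathcal V}m(v^-)\ge1/2$, so $\mathbb EZ^*$ falls by at least $c_\Lambda K^{-3}/4$. By Lemma 6.3 and (6.4), $\mathbb E(Z-Z^*)$ changes by at most $4\delta_K$. Finally, $c_\Lambda K^{-3}/4-4\delta_K\ge K^{-4}$ for large $K$. ∎

**Lemma 6.5.** If $t-1,t\in I$, then $\operatorname{Var}[Z(\mathcal T_t)\mid m]\le K^3t$.

*Proof.* Apply (F1) to the rays $U_1,\dots,U_t$ and the pairs $(A_z,B_z)$.

*Rays.* Let $\mathcal T^{(k)}_j$ be the tree built from the first $j\ge k$ rays with $U_k$ omitted. We claim that
$$(\mathcal T^{(k)}_t,\mathcal T_t)\ \text{ has the same law as }\ (\mathcal T_{t-1},\mathcal T_t). \tag{6.5}$$
The *boundary* of a tree is the set of vertices that a new ray could add. The ray adds a boundary vertex $x$ with probability $m(x)$. We show by induction that $\mathcal T_j=\mathcal T_j^{(k)}\cup\{x_j\}$, where, given $\mathcal T_k^{(k)},\dots,\mathcal T_j^{(k)}$, the vertex $x_j$ has this same law on the boundary of $\mathcal T_j^{(k)}$.

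The assertion is clear for $j=k$. Suppose that $U_{j+1}$ adds $x$ to $\mathcal T_j^{(k)}$. If $x\ne x_j$, it also adds $x$ to $\mathcal T_j$, and $x_{j+1}=x_j$. If $x=x_j$, then $x_{j+1}$ is the next vertex on the ray. This is a given child $b$ of $x$ with probability $m(b)/m(x)$. Since $x$ and $x_j$ are conditionally independent, every vertex of the new boundary again has probability equal to its mass. This proves (6.5).

The variable $Z(\mathcal T_t^{(k)})$ does not depend on $U_k$. By (6.5), Lemma 6.3 and (6.4), the rays contribute at most $t(2K^{8/3}+4\delta_K)$ in total.

*Bundles.* The variable $Z(\mathcal T_t\setminus\{z\})$ does not depend on $(A_z,B_z)$, and equals $Z(\mathcal T_t)$ when $z\notin\mathcal T_t$. By Lemma 6.3, the bundles contribute at most
$$2tK^{8/3}+2\sum_{a\in\mathcal A}\sigma(a)^2\Big(\mathbb E\big[N(a)\mathbf 1\{\Delta(a)>\sigma(a)^{2/3}\}\big]+e^{-\sigma(a)^{2/3}}\,\mathbb EN(a)\Big).$$
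Since $N(a)\le N^+(a)$ and $tm(a)\ge1$, we have $\|N(a)\|_2\le2tm(a)$. The Cauchy–Schwarz inequality, Lemma 6.2 and (6.3) bound the last display by $t(2K^{8/3}+8\delta_K)$.

The two contributions sum to at most $K^3t$ for large $K$. ∎

*Proof of Proposition 5.1.* Choose $K$ so large that the preceding lemmas apply and the exceptional probability in Lemma 6.1 is at most $\varepsilon/2$. Let $\Psi_\theta$ be the smallest $s\in I$ that minimizes $|Z-F(s)|$.

For every non-exceptional $m$, Lemma 6.4 gives
$$|\Psi_\theta-t|\le K^4|F(\Psi_\theta)-F(t)|\le2K^4|Z-F(t)|.$$
By Lemma 6.5 and Chebyshev's inequality, the right side exceeds $C\sqrt t$ with conditional probability at most $4K^{11}/C^2$. This is at most $\varepsilon/2$ when $C$ is large. ∎

## 7 Discussion and outlook

Theorems 2.3 and 2.4 answer Question 1.1 up to constant factors for all affine attachment trees. In particular, the split time cannot be recovered exactly, however long the trees are allowed to grow.

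Several questions remain. Our estimator inverts a conditional expectation and is transferred to finite trees by approximation. We therefore prove neither a polynomial running time, which the estimator of [13] has, nor a bound on how large $n$ must be in terms of $t$. It would be interesting to know whether error $O(\sqrt t)$ is attainable efficiently for all $n\ge2t$, and whether the experiment has a Gaussian limit at that scale. Non-affine rules, and graphs in which each vertex arrives with several edges, are also open. The lower bound would need a replacement for the branching construction of Section 4, and the upper bound a replacement for matching by subtree mass.
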